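# Kobayashi's residue formula from one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi showed that the conformally covariant differential operators from forms on $\mathbb R^n$ to forms on a hyperplane are residues of a family of integral operators. We give a short, self-contained proof for all form degrees, both parities and all parameters. The residue is a moment of a matrix-valued Gaussian. The product rule splits this Gaussian into three terms, whose moments are exactly the three terms defining the differential operator. The scalar case is not assumed, and no matrix entries or Gegenbauer identities are needed. We also correct a factor of 4 in the constant stated for odd order.

## 1. The theorem

We regard forms on $\mathbb R^n$ as functions of $x=(x',x_n)$ with values in $\bigwedge\mathbb C^n$. Let $\varepsilon_p$ be exterior multiplication by $dx_p$, and let $\iota_p$ be contraction with $\partial_p=\partial/\partial x_p$. Put
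$$
\varepsilon_x=\sum_p x_p\varepsilon_p,\qquad \iota_x=\sum_p x_p\iota_p,\qquad d=\sum_p\varepsilon_p\partial_p,\qquad d^*=-\sum_p\iota_p\partial_p .
$$
Let $\rho:\bigwedge\mathbb C^n\to\bigwedge\mathbb C^{n-1}$ set $dx_n=0$. Restriction of forms to the hyperplane is $(Rf)(x')=\rho f(x',0)$. Fix $0\le i\le n$ and $j\in\{i-1,i\}$ with $0\le j\le n-1$.

**The integral operators.** For $\kappa\in\{0,1\}$ put
$$
w_{z,\kappa}(t)=\frac{|t|^z(\operatorname{sgn}t)^\kappa}{\Gamma\left(\frac{z+1+\kappa}{2}\right)},\qquad s=\lambda+\nu-n .
$$
Let $\sigma(x)$ be the action on $\bigwedge^i\mathbb C^n$ of the reflection in $x^\perp$. For a smooth compactly supported $i$-form $f$ and $y=(y',0)$, define
$$
(\widetilde{\mathbb A}^{i,j}_{\lambda,\nu,\kappa}f)(y')
=\frac1{\Gamma\left(\frac{\lambda-\nu+\kappa}2\right)}
\int_{\mathbb R^n}|x|^{-2\nu}\,w_{s,\kappa}(x_n)\,\rho\,\iota_n^{\,i-j}\sigma(x)\,f(y-x)\,dx. \tag{1}
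$$
The integral converges for $\operatorname{Re}s>-1$ and $\operatorname{Re}(\lambda-\nu)>0$. These are the normalized operators of [K, §1.1], with $\kappa=0,1$ standing for the signs $+,-$. One of the two normalizing Gamma factors has been absorbed into $w_{s,\kappa}$.

**The differential operators.** Suppose $\nu-\lambda=l=2m+\kappa$ with $m\in\mathbb N=\{0,1,\dots\}$. Juhl's operator [J] is $\widetilde{\mathbb C}_{\lambda,\nu}=RP_{\lambda,\nu}$, where
$$
P_{\lambda,\nu}=\sum_{k=0}^m\frac{(b)_{m-k}}{k!\,(l-2k)!}\,\Delta_{\mathbb R^{n-1}}^{k}\,(2\partial_n)^{l-2k},
\qquad b=\frac{s+1+\kappa}{2}=\nu-\frac{n-1}2-m. \tag{2}
$$
Here $(b)_q=b(b+1)\cdots(b+q-1)$ and $\Delta_{\mathbb R^{n-1}}=\sum_{p<n}\partial_p^2$. As usual, $P_{\lambda,\nu}=0$ when $\nu-\lambda$ is a negative integer. This is the normalization of [KKP] and [K, Example 5.1]; the limits of the product in [K, (1.8)] are misprinted.

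The operators of Kobayashi, Kubo and Pevzner [KKP] are
$$
\begin{aligned}
\mathbb C^{i,i}_{\lambda,\nu}&=R\left(P_{\lambda+1,\nu-1}\,dd^*-\gamma_0\,P_{\lambda,\nu-1}\,d\iota_n+\tfrac12(\nu-i)P_{\lambda,\nu}\right),\\
\mathbb C^{i,i-1}_{\lambda,\nu}&=R\left(-P_{\lambda+1,\nu-1}\,dd^*\iota_n-\gamma_1\,P_{\lambda+1,\nu}\,d^*+\tfrac12(\lambda+i-n)P_{\lambda,\nu}\,\iota_n\right),
\end{aligned}\tag{3}
$$
where
$$
(\gamma_0,\gamma_1)=\left(\tfrac s2,\tfrac{s+1}2\right)\ \text{ if }\kappa=0,\qquad (\gamma_0,\gamma_1)=(1,1)\ \text{ if }\kappa=1 .
$$
In the notation of [K], $\gamma_0=\gamma(\lambda-\frac n2,l)$ and $\gamma_1=\gamma(\lambda-\frac{n-1}2,l)$.

**Theorem.** *The operators (1) extend holomorphically to all $(\lambda,\nu)\in\mathbb C^2$. Whenever $\nu-\lambda=2m+\kappa$ with $m\in\mathbb N$,*
$$
\widetilde{\mathbb A}^{i,j}_{\lambda,\nu,\kappa}
=\frac{(-1)^{i-j+m+\kappa}\,\pi^{\frac{n-1}2}\,m!}{2^{2m-1+\kappa}\,\Gamma(\nu+1)}\;\mathbb C^{i,j}_{\lambda,\nu}. \tag{4}
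$$

Formula (4) is Theorem 1.3 of [K], with one correction. The arXiv text of [K], to which we refer throughout, has $2^{2m-1+3\kappa}$ in the denominator. That agrees with (4) for $\kappa=0$ but is false for $\kappa=1$. Section 4 checks this independently and locates the slip.

## 2. Earlier proofs and what is new

The holomorphic continuation is due to Kobayashi and Speh [KS1, KS2]. The scalar even case of (4), where $i=j=\kappa=0$, was proved in [K0] using the Fourier transform and hypergeometric functions, and in [KS1, Theorem 12.2] using a multiplicity-one theorem. Frahm and Weiske [FW, Theorem 10.1 and Remark 10.2] later gave a more direct proof of that case in polar coordinates.

Kobayashi's proof for forms takes the continuation and the scalar even case as inputs. It then:

- writes the matrix entries of the kernel using minors of the reflection;
- multiplies Juhl's distribution by quadratic monomials, using Weyl algebra identities and derivative and three-term relations for Gegenbauer polynomials;
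- compares the results, in six cases, with the entries of $\mathbb C^{i,j}_{\lambda,\nu}$ computed in [KKP, Lemmas 9.5 and 9.6];
- treats odd order by a further shift of parameters.

The monograph [KS2, Fact 9.3] quotes the result from [K]. In related work, Fischmann and Ørsted [FØ] compute the residues of the Riesz distributions on forms, where there is no hyperplane. Fischmann, Ørsted and Somberg [FØS] prove Bernstein–Sato identities for kernels of the type in (1) and obtain other formulas for the differential operators. The simplest earlier route to (4) that I know is Kobayashi's argument with its scalar input supplied by [FW].

**What is new** is the passage from the matrix kernel to the expressions (3). Two product-rule identities, (11) and (12) below, produce these expressions term by term and replace the four stages above. The scalar input is replaced by one Gaussian integral, which covers both parities.

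The remaining devices are known. Step 1 uses polar coordinates as in [GS, KS1, FW]. Trading a spherical integral for a Gaussian one is classical; see [F]. Writing the reflection through $\varepsilon_x$ and $\iota_x$ is standard and is done in [FØ, FØS].

## 3. Proof

### Step 1. The residue is a Gaussian moment

Recall that $w_{z,\kappa}$ extends to an entire family of distributions on $\mathbb R$, with
$$
\langle w_{-l-1,\kappa},F\rangle=(-1)^m m!\,\frac{F^{(l)}(0)}{l!}\qquad(l=2m+\kappa) \tag{5}
$$
[GS, Chapter I, §3]. Indeed, by Taylor's formula, $\int|t|^z(\operatorname{sgn}t)^\kappa F(t)\,dt$ continues meromorphically, with at most simple poles at these points $z=-l-1$ and residues $2F^{(l)}(0)/l!$. The function $\Gamma(\frac{z+1+\kappa}2)$ has residue $2(-1)^m/m!$ there.

In (1), put $x=r\omega$ with $r\in\mathbb R$ and $\omega\in S^{n-1}$. This covers $\mathbb R^n\setminus\{0\}$ twice, so
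$$
(\widetilde{\mathbb A}^{i,j}_{\lambda,\nu,\kappa}f)(y')
=\tfrac12\left\langle w_{\lambda-\nu-1,\kappa}(r)\otimes w_{s,\kappa}(\omega_n),\ \rho\,\iota_n^{\,i-j}\sigma(\omega)f(y-r\omega)\right\rangle. \tag{6}
$$
The test function is smooth and compactly supported on $\mathbb R\times S^{n-1}$. Near its zeros, $\omega_n$ can be taken as a local coordinate on the sphere, so $w_{s,\kappa}(\omega_n)$ is an entire family of distributions on $S^{n-1}$. Thus (6) gives the holomorphic continuation.

From now on let $\nu-\lambda=l=2m+\kappa$, so that $s+l=2\nu-n$. Along this line both sides of (4) are entire in $\nu$. **We may therefore assume $\operatorname{Re}s>2$.** Then $w_{s,\kappa}$ is a $C^2$ function, and all the integrals below converge absolutely.

For a unit vector $\omega$ we have $\sigma(\omega)=1-2\varepsilon_\omega\iota_\omega$, since both sides are $+1$ on $\bigwedge^i\omega^\perp$ and $-1$ on $\omega\wedge\bigwedge^{i-1}\omega^\perp$. Hence (5) and (6) give
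$$
\widetilde{\mathbb A}^{i,j}_{\lambda,\nu,\kappa}
=(-1)^m m!\;R\,\iota_n^{\,i-j}\;\frac12\int_{S^{n-1}}w_{s,\kappa}(\omega_n)\,(1-2\varepsilon_\omega\iota_\omega)\,\frac{(-\omega\cdot\partial)^l}{l!}\,d\omega . \tag{7}
$$

For a rapidly decreasing scalar or matrix function $u$, define the constant-coefficient differential operator
$$
M_l(u)=\int_{\mathbb R^n}u(x)\,\frac{(-x\cdot\partial)^l}{l!}\,dx,\qquad M_l(u)=0\ \text{ for }l<0 .
$$
Here, as in (7), $\partial$ acts on the variable $y$ of $f$. Put
$$
g(x)=e^{-|x|^2}w_{s,\kappa}(x_n).
$$

If $H$ is continuous and homogeneous of degree $2z-n$, with $\operatorname{Re}z>0$, radial integration gives
$$
\frac12\int_{S^{n-1}}H\,d\omega=\frac1{\Gamma(z)}\int_{\mathbb R^n}e^{-|x|^2}H\,dx .
$$
Apply this in (7), with $z=\nu$ for the term $1$ and $z=\nu+1$ for the term $\varepsilon_\omega\iota_\omega$. The result is
$$
\widetilde{\mathbb A}^{i,j}_{\lambda,\nu,\kappa}
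=\frac{(-1)^m m!}{\Gamma(\nu+1)}\;R\,M_l(\iota_n^{\,i-j}G),
\qquad G=(\nu-2\varepsilon_x\iota_x)\,g . \tag{8}
$$

### Step 2. Juhl's operator is a Gaussian moment

Replacing $\partial$ by $\xi$ turns $M_l(g)$ into the part of degree $l$ of $\int g(x)e^{-x\cdot\xi}dx$. In this integral the variables separate. With $b$ as in (2),
$$
\int_{\mathbb R}e^{-t^2}w_{s,\kappa}(t)\,t^{2q+\kappa}\,dt=\frac{\Gamma(b+q)}{\Gamma(b)}=(b)_q,
$$
and the moments of the other parity vanish. Therefore
$$
\int_{\mathbb R^n} g(x)e^{-x\cdot\xi}\,dx
=\pi^{\frac{n-1}2}\,e^{|\xi'|^2/4}\sum_{q\ge0}(b)_q\frac{(-\xi_n)^{2q+\kappa}}{(2q+\kappa)!}.
$$
The part of degree $l$ is
$$
\pi^{\frac{n-1}2}\sum_{k=0}^m\frac{|\xi'|^{2k}}{4^k k!}\,(b)_{m-k}\,\frac{(-\xi_n)^{l-2k}}{(l-2k)!}.
$$
By (2), this says
$$
M_l(g)=c\,P_{\lambda,\nu},\qquad c=\pi^{\frac{n-1}2}(-2)^{-l}. \tag{9}
$$

This computation holds whenever $\operatorname{Re}s>-1$ and $l\equiv\kappa \pmod 2$; for $l<0$ both sides are zero. So we may shift the parameters. The relation $\Gamma(z+1)=z\Gamma(z)$ gives
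$$
w_{s,\kappa}'=2\gamma_0\,w_{s-1,1-\kappa},\qquad t\,w_{s,\kappa}=\gamma_1\,w_{s+1,1-\kappa}.
$$
Put $h(x)=e^{-|x|^2}w'_{s,\kappa}(x_n)$. Applying (9) with $(s,l)$ replaced by $(s,l-2)$, $(s-1,l-1)$ and $(s+1,l-1)$, we obtain
$$
\begin{aligned}
M_{l-2}(g)&=4c\,P_{\lambda+1,\nu-1},\\
M_{l-1}(h)&=-4c\,\gamma_0\,P_{\lambda,\nu-1},\\
M_{l-1}(x_ng)&=-2c\,\gamma_1\,P_{\lambda+1,\nu}.
\end{aligned}\tag{10}
$$

### Step 3. The product rule

For a constant-coefficient operator $D$ on forms and a scalar function $u$, let $D[u]$ denote the matrix function $v\mapsto D(uv)$, where $v$ is a constant $i$-form. Write $U\equiv V$ if $\rho U=\rho V$. In particular, any term beginning with $\varepsilon_n$ is $\equiv0$.

Since $\partial_pg=-2x_pg+\delta_{pn}h$, we have $d^*[g]=2g\,\iota_x-h\,\iota_n$. Apply $d$, and use $\sum_p\varepsilon_p\iota_p=i$ on $i$-forms:
$$
dd^*[g]\equiv-4g\,\varepsilon_x\iota_x+2i\,g-d\iota_n[h].
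$$
Equivalently,
$$
\boxed{\,G\equiv\tfrac12\,dd^*[g]+\tfrac12\,d\iota_n[h]+(\nu-i)\,g\,.} \tag{11}
$$

For $j=i-1$ we need $\iota_nG$. The anticommutation relations give $\iota_n\varepsilon_x\iota_x=\varepsilon_x\iota_x\iota_n+x_n\iota_x$, so
$$
\iota_nG=G\iota_n-2x_ng\,\iota_x .
$$
For the first term, (11) in degree $i-1$ and $\iota_n^2=0$ give
$$
G\iota_n\equiv\tfrac12\,dd^*\iota_n[g]+(\nu-i+1)\,g\,\iota_n .
$$
For the second, the product rule and $x_nh=sg$ give
$$
2x_ng\,\iota_x=d^*[x_ng]+(s+1)\,g\,\iota_n .
$$
Subtracting, and using $s=\lambda+\nu-n$, we find
$$
\boxed{\,\iota_nG\equiv\tfrac12\,dd^*\iota_n[g]-d^*[x_ng]-(\lambda+i-n)\,g\,\iota_n\,.} \tag{12}
$$

### Step 4. Take moments

Integration by parts gives $M_l(\partial_pu)=M_{l-1}(u)\,\partial_p$. Hence
$$
M_l(D[u])=M_{l-k}(u)\,D
$$
when $D$ is homogeneous of order $k$. This applies to each term of (11) and (12), because $g$ is $C^2$, $h$ is $C^1$, and these functions and the derivatives involved decrease rapidly. Also, $U\equiv V$ implies $RM_l(U)=RM_l(V)$.

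Apply $RM_l$ to (11) and (12), and insert (9) and (10):
$$
\begin{aligned}
RM_l(G)&=cR\left(2P_{\lambda+1,\nu-1}\,dd^*-2\gamma_0P_{\lambda,\nu-1}\,d\iota_n+(\nu-i)P_{\lambda,\nu}\right),\\
RM_l(\iota_nG)&=cR\left(2P_{\lambda+1,\nu-1}\,dd^*\iota_n+2\gamma_1P_{\lambda+1,\nu}\,d^*-(\lambda+i-n)P_{\lambda,\nu}\,\iota_n\right).
\end{aligned}
$$
By (3), these are $2c\,\mathbb C^{i,i}_{\lambda,\nu}$ and $-2c\,\mathbb C^{i,i-1}_{\lambda,\nu}$. Since
$$
2c=\frac{(-1)^\kappa\pi^{\frac{n-1}2}}{2^{2m-1+\kappa}},
$$
substitution in (8) proves (4). ∎

## 4. The constant in odd order

This section is not needed for the proof. It shows that the even and odd formulas printed in [K] contradict each other.

Take $i=j=0$, and let $K_{\lambda,\nu,\kappa}$ be the convolution kernel in (1), including both Gamma factors. Directly from the definition,
$$
x_nK_{\lambda,\nu,1}=K_{\lambda+1,\nu,0},
$$
and this identity persists under analytic continuation. Set $\lambda=\nu-1$ with $\nu>0$. The even formula, on which [K] and (4) agree, gives
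$$
K_{\nu,\nu,0}=\frac{\pi^{\frac{n-1}2}}{\Gamma(\nu)}\,\delta .
$$
Now $\mathbb C^{0,0}_{\nu-1,\nu}=\nu R\,\partial_n$ and $x_n\partial_n\delta=-\delta$. So an identity $\widetilde{\mathbb A}^{0,0}_{\nu-1,\nu,1}=C\cdot\mathbb C^{0,0}_{\nu-1,\nu}$ forces
$$
C=-\frac{\pi^{\frac{n-1}2}}{\Gamma(\nu+1)} .
$$
This is the constant in (4). The constant printed in [K] is one quarter of it.

The slip is in [K, (6.6)]. The coefficient there is the following ratio of normalizing factors:
$$
\frac{\Gamma(\frac s2)\,\Gamma(\frac{\lambda-\nu-3}2)}{\Gamma(\frac s2+1)\,\Gamma(\frac{\lambda-\nu+1}2)}
=\frac{8}{(\lambda+\nu-n)(\lambda-\nu-1)(\lambda-\nu-3)} .
$$
It is printed with numerator $2$. With numerator $8$, the calculation in [K] also gives (4). The correction does not affect the determination of the zeros in [K, §8].
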